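# Short Proofs of the Mean–Correlation Condition for MIMO Zero-Forcing under Rician Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** For multiple-input/multiple-output (MIMO) zero-forcing detection (ZF), the signal-to-noise ratios (SNRs) of a group of streams are determined by a Schur complement (SC) in the channel Gramian. Siriteanu, Takemura, Kuriki, Richards, and Shin found that one mean–correlation *condition* is necessary and sufficient for two properties under Rician fading. First, the SC has the central-Wishart distribution (CWD) that it would have without the channel mean. Second, this CWD equals the *virtual* CWD obtained by moment matching. Herein, both equivalences are proved in a few lines and for the same reason: the relevant discrepancy has the form $\mathbf M^{\mathcal H}\mathbf P\mathbf M$, where $\mathbf P$ is positive definite and $\mathbf M=\mathbf 0$ is the *condition*. The first proof compares means, and the second reads off one block of a matrix inverse. No noncentral-Wishart theory or quadratic matrix equation is needed. We also obtain a stream-by-stream form of the *condition*, and show that no CWD describes the SC when the *condition* fails.

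## I. Introduction

### A. Background, Scope, and Main Assumptions

Consider a Gaussian channel matrix $\mathbf H$ whose rows are independent and share one covariance matrix. ZF performance depends on $\mathbf H$ through the inverse of the Gramian $\mathbf W=\mathbf H^{\mathcal H}\mathbf H$. Under Rayleigh fading, i.e., for zero-mean $\mathbf H$, the stream SNRs are Gamma-distributed [2], [3]. Under Rician fading, $\mathbf W$ is noncentral-Wishart and is often replaced with a *virtual* central-Wishart matrix of equal mean [4].

The main result of [1], comprising its Theorems 1 and 2, gives the *condition* under which this replacement is exact for the SC. That result is our subject. The determinantal formulas that [1] derives separately for Rician–Rayleigh fading are outside our scope.

### B. Previous Work on the Mean–Correlation Condition

For Theorem 1, the authors of [1] show that the SC is noncentral-Wishart given the interfering columns, and then average its moment generating function (m.g.f.). Necessity rests on the assertion, not proved there, that the resulting average of an exponential trace equals one only under the *condition*.

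Theorem 2 occupies the second appendix of [1]. There, two SCs are equated and expanded into a quadratic matrix equation. Two applications of the Woodbury formula, four auxiliary matrices, and a matrix square root then turn this equation into a perfect square.

Among later works, [6] quotes the result from [1], and [7] derives chi-square mixtures for the real-valued scalar SC. We know of no later proof of Theorem 2.

### C. Goals and Approach

We aim to prove both theorems from first principles, for any channel mean, any positive-definite covariance, and any partitioning.

Two ingredients are borrowed. One is conditioning on the interfering columns, which is classical for Wishart matrices [8, Th. 3.2.10] and was used for ZF in [1], [3], [5], [7]. The other is the Woodbury formula [9]. Both are rederived below, so the proofs rely only on linear algebra and elementary properties of Gaussian vectors.

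### D. Contributions

First, we show that the mean of the SC already detects the *condition*. This proves the necessity in Theorem 1 without the noncentral-Wishart m.g.f.

Second, we prove Theorem 2 by comparing *inverse* SCs. These are blocks of the inverse covariance matrices, so one application of the Woodbury formula to the unpartitioned covariance gives their difference, already factored. This replaces the second appendix of [1].

Finally, we prove the converse of [1, Corollary 3] for any number of streams, and we exclude CWDs with arbitrary parameters when the *condition* fails.

### E. Notation

Superscript $\mathcal H$ denotes conjugate transpose, $|\cdot|$ is the determinant, and $\operatorname{etr}(\cdot)=e^{\operatorname{tr}(\cdot)}$. Further, $\mathbf A\succ\mathbf 0$ means Hermitian positive definite, $\mathbf e_i$ is the $i$th coordinate vector, $1:v$ stands for $1,\dots,v$, and $\overset{d}{=}$ is equality in distribution.

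We write $\mathbf Y\sim\mathcal{CN}(\mathbf Y_{\rm d},\mathbf I_n\otimes\boldsymbol\Sigma)$ when the $n$ columns of $(\mathbf Y-\mathbf Y_{\rm d})^{\mathcal H}$ are independent, zero-mean, circularly-symmetric Gaussian vectors with covariance $\boldsymbol\Sigma\succ\mathbf 0$. If $\mathbf Y$ is $n\times v$ and $\mathbf Y_{\rm d}=\mathbf 0$, then the distribution of $\mathbf Y^{\mathcal H}\mathbf Y$ is, by definition, the CWD $\mathcal{CW}_v(n,\boldsymbol\Sigma)$. For $v=1$, this is the Gamma distribution $\mathcal G(n,\Sigma)$ with shape $n$ and scale $\Sigma$.

### F. Paper Outline

Section II states the model, and Section III recalls the needed facts on SCs. Sections IV and V prove the two theorems. The Appendix contains a strengthening that these proofs do not use.

## II. Signal, Channel, and Noise Models

There are $N_{\rm T}$ transmit antennas and $N_{\rm R}\ge N_{\rm T}$ receive antennas. The noise is white Gaussian, and the per-symbol transmit SNR is $\Gamma_{\rm s}$. The $N_{\rm R}\times N_{\rm T}$ channel matrix is

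$$
\mathbf H\sim\mathcal{CN}(\mathbf H_{\rm d},\mathbf I_{N_{\rm R}}\otimes\mathbf R),
$$

with arbitrary mean $\mathbf H_{\rm d}$ and arbitrary $\mathbf R\succ\mathbf 0$. Our $\mathbf R$ is denoted $\mathbf R_{{\rm T},K}$ in [1]; the power normalizations imposed there are not needed. Almost surely $\mathbf W\succ\mathbf 0$, and the ZF SNR for Stream $i$ is [2]

$$
\gamma_i=\frac{\Gamma_{\rm s}}{[\mathbf W^{-1}]_{i,i}}. \tag{1}
$$

## III. ZF SNR and the Schur Complement in the Gramian

### A. Partitionings and Related Equalities

Fix $v$ with $1\le v\le N_{\rm T}$, and let $N_v=N_{\rm R}-N_{\rm T}+v$ and $N=N_1$. Write $\mathbf H=(\mathbf H_1\ \ \mathbf H_2)$, where $\mathbf H_1$ has $v$ columns, and partition $\mathbf H_{\rm d}$, $\mathbf R$, and $\mathbf W$ conformably. For $v=N_{\rm T}$, terms that involve empty blocks are omitted. Define

$$
\mathbf R_{2,1}=\mathbf R_{22}^{-1}\mathbf R_{21},\qquad
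\mathbf S=\mathbf R_{11}-\mathbf R_{12}\mathbf R_{2,1},\qquad
\mathbf T=\begin{pmatrix}\mathbf I_v\\-\mathbf R_{2,1}\end{pmatrix},\qquad
\mathbf J=\begin{pmatrix}\mathbf I_v\\ \mathbf 0\end{pmatrix}.
$$

Thus, $\mathbf S$ is the SC of $\mathbf R_{22}$ in $\mathbf R$. The *condition* of [1] is that the matrix

$$
\mathbf M=\mathbf H_{\rm d}\mathbf T=\mathbf H_{{\rm d},1}-\mathbf H_{{\rm d},2}\mathbf R_{2,1}
$$

be zero.

Block multiplication gives

$$
\mathbf R\mathbf T=\mathbf J\mathbf S. \tag{2}
$$

Hence $\mathbf T^{\mathcal H}\mathbf R\mathbf T=\mathbf S\succ\mathbf 0$ and $\mathbf R^{-1}\mathbf J=\mathbf T\mathbf S^{-1}$, so that

$$
\mathbf J^{\mathcal H}\mathbf R^{-1}\mathbf J=\mathbf S^{-1},\qquad
\mathbf H_{\rm d}\mathbf R^{-1}\mathbf J=\mathbf M\mathbf S^{-1}. \tag{3}
$$

The first equality in (3) is the familiar fact that the leading block of the inverse is the inverse of the SC. It holds for every positive-definite matrix.

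### B. The SC $\boldsymbol\Gamma_1$ and Its Distribution Given $\mathbf H_2$

The SC of $\mathbf W_{22}$ in $\mathbf W$ is

$$
\boldsymbol\Gamma_1=\mathbf H_1^{\mathcal H}\mathbf Q_2\mathbf H_1,\qquad
\mathbf Q_2=\mathbf I_{N_{\rm R}}-\mathbf H_2(\mathbf H_2^{\mathcal H}\mathbf H_2)^{-1}\mathbf H_2^{\mathcal H},
$$

where $\mathbf Q_2$ is an orthogonal projection of rank $N_v$. By (1), $\gamma_i=\Gamma_{\rm s}/[\boldsymbol\Gamma_1^{-1}]_{i,i}$ for $i=1:v$.

The matrix $\mathbf H\mathbf T=\mathbf H_1-\mathbf H_2\mathbf R_{2,1}$ has mean $\mathbf M$ and independent rows with covariance $\mathbf T^{\mathcal H}\mathbf R\mathbf T=\mathbf S$. The cross-covariance between corresponding rows of $\mathbf H_2$ and $\mathbf H\mathbf T$ is the lower block of $\mathbf R\mathbf T$, which is zero by (2). Being jointly Gaussian, $\mathbf H\mathbf T$ and $\mathbf H_2$ are therefore independent.

Given $\mathbf H_2$, write $\mathbf Q_2=\mathbf U\mathbf U^{\mathcal H}$, where $\mathbf U$ has $N_v$ orthonormal columns. Because $\mathbf U^{\mathcal H}\mathbf H_2=\mathbf 0$, the matrix $\mathbf Y=\mathbf U^{\mathcal H}\mathbf H_1$ equals $\mathbf U^{\mathcal H}\mathbf H\mathbf T$. Thus,

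$$
\boldsymbol\Gamma_1=\mathbf Y^{\mathcal H}\mathbf Y,\qquad
\mathbf Y\,|\,\mathbf H_2\sim\mathcal{CN}(\mathbf U^{\mathcal H}\mathbf M,\ \mathbf I_{N_v}\otimes\mathbf S). \tag{4}
$$

## IV. $\boldsymbol\Gamma_1\sim\mathcal{CW}_v(N_v,\mathbf S)$ If and Only If $\mathbf M=\mathbf 0$

### A. The Mean of $\boldsymbol\Gamma_1$

By (4), $\mathbb E\{\boldsymbol\Gamma_1|\mathbf H_2\}=N_v\mathbf S+\mathbf M^{\mathcal H}\mathbf Q_2\mathbf M$. Averaging gives our first identity,

$$
\boxed{\ \mathbb E\{\boldsymbol\Gamma_1\}-N_v\mathbf S=\mathbf M^{\mathcal H}\,\mathbb E\{\mathbf Q_2\}\,\mathbf M.\ } \tag{5}
$$

Here $\mathbb E\{\mathbf Q_2\}\succ\mathbf 0$. Indeed, fix a vector $\mathbf m\ne\mathbf 0$. Since $\mathbf H_2$ has fewer than $N_{\rm R}$ columns, the values of $\mathbf H_2$ for which $(\mathbf m\ \ \mathbf H_2)$ has full column rank form a nonempty open set. This set has positive probability, because the Gaussian density is positive. On it, $\mathbf m^{\mathcal H}\mathbf Q_2\mathbf m=\|\mathbf Q_2\mathbf m\|^2>0$.

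### B. Necessity and Sufficiency of the Condition

**Theorem 1** ([1, Th. 1]). *The following statements are equivalent:*

*(a) $\mathbf H_{{\rm d},1}=\mathbf H_{{\rm d},2}\mathbf R_{2,1}$, i.e., $\mathbf M=\mathbf 0$.*

*(b) $\boldsymbol\Gamma_1\sim\mathcal{CW}_v(N_v,\mathbf S)$.*

*(c) $\mathbb E\{\operatorname{etr}(\boldsymbol\Theta\boldsymbol\Gamma_1)\}=|\mathbf I_v-\boldsymbol\Theta\mathbf S|^{-N_v}$ for all Hermitian $\boldsymbol\Theta$ with $\mathbf S^{-1}-\boldsymbol\Theta\succ\mathbf 0$.*

*Proof.* (a)⇒(b): If $\mathbf M=\mathbf 0$, then (4) gives $\boldsymbol\Gamma_1\sim\mathcal{CW}_v(N_v,\mathbf S)$ conditionally on $\mathbf H_2$, and so also unconditionally.

(b)⇒(c): Each of the $N_v$ independent rows $\mathbf y^{\mathcal H}$ in the definition of the CWD contributes the Gaussian integral $\mathbb E\{e^{\mathbf y^{\mathcal H}\boldsymbol\Theta\mathbf y}\}=|\mathbf S|^{-1}|\mathbf S^{-1}-\boldsymbol\Theta|^{-1}=|\mathbf I_v-\boldsymbol\Theta\mathbf S|^{-1}$.

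(c)⇒(a): Setting $\boldsymbol\Theta=s\mathbf I_v$ and differentiating at $s=0$ gives $\mathbb E\{\operatorname{tr}\boldsymbol\Gamma_1\}=N_v\operatorname{tr}\mathbf S$. The right side of (5) thus has zero trace. Since $\mathbb E\{\mathbf Q_2\}\succ\mathbf 0$, this forces $\mathbf M=\mathbf 0$. ∎

## V. Virtual and Exact Distributions

### A. The Virtual CWD for $\boldsymbol\Gamma_1$

The approximation from [4] uses the virtual channel

$$
\widehat{\mathbf H}\sim\mathcal{CN}(\mathbf 0,\mathbf I_{N_{\rm R}}\otimes\widehat{\mathbf R}),\qquad
\widehat{\mathbf R}=\mathbf R+\frac1{N_{\rm R}}\mathbf H_{\rm d}^{\mathcal H}\mathbf H_{\rm d},
$$

whose Gramian has the same mean as $\mathbf W$. Let $\widehat{\mathbf S}$, $\widehat{\boldsymbol\Gamma}_1$, and $\widehat\gamma_i$ be the virtual counterparts of $\mathbf S$, $\boldsymbol\Gamma_1$, and $\gamma_i$. Because $\widehat{\mathbf H}$ has zero mean, Theorem 1 yields

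$$
\widehat{\boldsymbol\Gamma}_1\sim\mathcal{CW}_v(N_v,\widehat{\mathbf S}). \tag{6}
$$

### B. Condition for $\widehat{\mathbf S}=\mathbf S$

**Theorem 2** ([1, Th. 2]). $\ \mathbf H_{{\rm d},1}=\mathbf H_{{\rm d},2}\mathbf R_{2,1}\iff\widehat{\mathbf S}=\mathbf S$.

*Proof.* Let $\boldsymbol\Omega=N_{\rm R}\mathbf I_{N_{\rm R}}+\mathbf H_{\rm d}\mathbf R^{-1}\mathbf H_{\rm d}^{\mathcal H}\succ\mathbf 0$. The Woodbury formula states that

$$
\mathbf R^{-1}-\widehat{\mathbf R}^{-1}=\mathbf R^{-1}\mathbf H_{\rm d}^{\mathcal H}\,\boldsymbol\Omega^{-1}\,\mathbf H_{\rm d}\mathbf R^{-1}.
$$

(To verify it, premultiply by $\widehat{\mathbf R}$ and use $\widehat{\mathbf R}\mathbf R^{-1}\mathbf H_{\rm d}^{\mathcal H}=\mathbf H_{\rm d}^{\mathcal H}\boldsymbol\Omega/N_{\rm R}$. Both sides become $\mathbf H_{\rm d}^{\mathcal H}\mathbf H_{\rm d}\mathbf R^{-1}/N_{\rm R}$.) By (3), its leading $v\times v$ block is our second identity,

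$$
\boxed{\ \mathbf S^{-1}-\widehat{\mathbf S}^{-1}=\mathbf S^{-1}\,\mathbf M^{\mathcal H}\boldsymbol\Omega^{-1}\mathbf M\,\mathbf S^{-1}.\ } \tag{7}
$$

Since $\boldsymbol\Omega^{-1}\succ\mathbf 0$, the right side vanishes if and only if $\mathbf M=\mathbf 0$. ∎

Theorems 1 and 2, together with (6), give the combined statement of [1].

**Corollary 1** ([1, Corollary 2]). $\ \mathbf M=\mathbf 0\iff\widehat{\boldsymbol\Gamma}_1\overset{d}{=}\boldsymbol\Gamma_1\sim\mathcal{CW}_v(N_v,\mathbf S)$.

### C. Condition for Each ZF SNR

**Corollary 2.** *For each $i=1:N_{\rm T}$,*

$$
\mathbf H_{\rm d}\mathbf R^{-1}\mathbf e_i=\mathbf 0\iff
\widehat\gamma_i\overset{d}{=}\gamma_i\sim\mathcal G\!\left(N,\frac{\Gamma_{\rm s}}{[\mathbf R^{-1}]_{i,i}}\right). \tag{8}
$$

*Moreover, $\mathbf M=\mathbf 0$ if and only if these statements hold for all $i=1:v$.*

*Proof.* Relabel the streams so that Stream $i$ is first, and take $v=1$. Then $\gamma_i=\Gamma_{\rm s}\boldsymbol\Gamma_1$ and $\widehat\gamma_i=\Gamma_{\rm s}\widehat{\boldsymbol\Gamma}_1$. By (3), $\mathbf S=1/[\mathbf R^{-1}]_{i,i}$ and $\mathbf M\mathbf S^{-1}=\mathbf H_{\rm d}\mathbf R^{-1}\mathbf e_i$, so (8) is Corollary 1.

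For general $v$ and the original labels, (3) shows that the columns of $\mathbf M\mathbf S^{-1}$ are $\mathbf H_{\rm d}\mathbf R^{-1}\mathbf e_i$, $i=1:v$. This gives the last claim. ∎

Corollary 2 contains Corollaries 3 and 4 of [1], and adds the converse of the former for $v>1$.

## VI. Summary and Conclusions

The two theorems of [1] follow from identities (5) and (7). In each, a positive-definite matrix stands between $\mathbf M^{\mathcal H}$ and $\mathbf M$, which explains why one *condition* governs both the actual and the virtual SC. The *condition* also separates across streams: Stream $i$ satisfies it exactly when column $i$ of $\mathbf H_{\rm d}\mathbf R^{-1}$ is zero.

## Appendix: No CWD Describes $\boldsymbol\Gamma_1$ when $\mathbf M\ne\mathbf 0$

Theorem 1, as stated in [1] and above, concerns a CWD with prescribed parameters. This restriction can be removed. The argument uses the scalar conditional m.g.f., which also appears in [5]–[7].

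**Theorem 3.** *If $\mathbf M\mathbf a\ne\mathbf 0$, then $\mathbf a^{\mathcal H}\boldsymbol\Gamma_1\mathbf a$ is not Gamma-distributed, for any shape or scale.*

*Proof.* Scale $\mathbf a$ so that $\mathbf a^{\mathcal H}\mathbf S\mathbf a=1$. Let $\rho=\mathbf a^{\mathcal H}\boldsymbol\Gamma_1\mathbf a=\|\mathbf Y\mathbf a\|^2$ and $\delta=\|\mathbf Q_2\mathbf M\mathbf a\|^2$. Then $\delta\le\|\mathbf M\mathbf a\|^2$, and $\mathbb E\{\delta\}>0$ because $\mathbb E\{\mathbf Q_2\}\succ\mathbf 0$.

By (4), given $\mathbf H_2$, the $N_v$ entries of $\mathbf Y\mathbf a$ are independent unit-variance complex Gaussians, and their mean vector has squared norm $\delta$. For such an entry $z$ with mean $\mu$, and for $s<1$, completing the square gives $\mathbb E\{e^{s|z|^2}\}=(1-s)^{-1}e^{s|\mu|^2/(1-s)}$. Hence, for $0\le s<1$,

$$
\mathbb E\{e^{s\rho}\}=(1-s)^{-N_v}\,\mathbb E\{e^{s\delta/(1-s)}\}\ \ge\ e^{s\,\mathbb E\{\delta\}/(1-s)}, \tag{9}
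$$

by Jensen's inequality. The left side is finite because $\delta$ is bounded.

Suppose that $\rho\sim\mathcal G(n,\theta)$. Finiteness of its m.g.f. for all $s<1$ forces $\theta\le1$. Then $\mathbb E\{e^{s\rho}\}=(1-\theta s)^{-n}\le(1-s)^{-n}$, which contradicts (9) as $s\uparrow1$. ∎

If $\boldsymbol\Gamma_1\sim\mathcal{CW}_v(n,\boldsymbol\Sigma)$, then $\mathbf a^{\mathcal H}\boldsymbol\Gamma_1\mathbf a\sim\mathcal G(n,\mathbf a^{\mathcal H}\boldsymbol\Sigma\mathbf a)$ for every $\mathbf a\ne\mathbf 0$. Combining Theorem 3 with Corollaries 1 and 2 therefore gives the following.

**Corollary 3.** *The SC $\boldsymbol\Gamma_1$ has some CWD if and only if $\mathbf M=\mathbf 0$; in particular, $\boldsymbol\Gamma_1\overset{d}{=}\widehat{\boldsymbol\Gamma}_1$ if and only if $\mathbf M=\mathbf 0$. Likewise, $\gamma_i$ has some Gamma distribution if and only if $\mathbf H_{\rm d}\mathbf R^{-1}\mathbf e_i=\mathbf 0$.*
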